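\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\oP}{\overline{\Phi}}
\newcommand{\om}{\overline{m}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}
\title[Optimal LD for the mean of a GW process]{Optimal large deviations for estimators\\ of the mean of a Galton-Watson process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 60\thinspace J\thinspace80; Secondary 60\thinspace F\thinspace10, 62\thinspace M\thinspace05}
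\maketitle

\begin{quotation}
\noindent\textsc{Abstract.} We determine how small the probability can be made that an estimator misses the mean $m$ of a supercritical Galton-Watson process by $\eps_n$, where $\eps_n\to0$ and $\eps_n^2m^n\to\infty$. In the Schr\"oder case we find the exact asymptotics of the minimax error probability. (If extinction is possible, this requires $\eps_n=o(n^{-1/2})$.) An explicit function of the generation sizes attains it whenever the offspring law has a moment of order larger than two. The Lotka-Nagaev estimator never attains it, and the maximum likelihood estimator fails unless $n\eps_n\to0$. In the B\"ottcher case we find the exact logarithmic asymptotics. Under power tails the best estimators based on the generation sizes then have a new large deviation speed, quadratic in $n$.

{\small\tableofcontents}
\end{quotation}

\section{Introduction and results}

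\subsection{Motivation}

Consider a \emph{Galton-Watson process} $Z=(Z_n)_{n\ge0}$ with $Z_0=1$ and offspring law $p=\{p_k\}$, and let $\xi$ have law $p$. Throughout,
\[
m:=\EE\xi>1,\qquad \sigma^2:=\mathbf{V}\!\mathrm{ar}\,\xi\in(0,\infty).
\]
Then $W:=\lim_{n\uparrow\infty}m^{-n}Z_n$ is a.s.\ positive on the event of survival.

Suppose that $m$ has to be estimated from $Z_0,\dots,Z_{n+1}$ with accuracy $\eps_n$. The classical proposals are the \emph{Lotka-Nagaev estimator} \cite{Nag67} and the \emph{maximum likelihood estimator} of Harris \cite{Har48},
\[
\rho_n:=\frac{Z_{n+1}}{Z_n}\,,\qquad \widehat m_n:=\frac{Z_1+\dots+Z_{n+1}}{Z_0+\dots+Z_n}\,.
\]
We judge an estimator $T=T_n$ by its \emph{error probability}
\[
e_n(T,p):=\PP\bigl(|T_n-m|\ge\eps_n,\ Z_n>0\bigr).
\]
Put $K_n:=\eps_n^2m^n$ and $\om:=m/(m-1)$, and let $\oP$ be the standard normal tail function. If $K_n$ stays bounded, the limit theorem for $\widehat m_n$ (see Dion \cite{Dio74}) approximates $e_n(\widehat m,p)$ by
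\begin{equation}\label{bn}
b_n(p)\,:=\,\EE\bigl\{2\,\oP\bigl(\sigma^{-1}\sqrt{\om K_nW}\,\bigr);\ W>0\bigr\}.
\end{equation}
In that range the optimality of $\widehat m_n$ is well understood; see Heyde \cite{Hey75}, Basawa and Scott \cite{BS83}, and Jeganathan \cite{Jeg83}. We are concerned with \emph{large deviations}, and we \emph{always assume}
\begin{equation}\label{range}
\eps_n\to0\quad\text{and}\quad K_n\to\infty\qquad\text{as }n\uparrow\infty.
\end{equation}

The large deviations of $\rho_n$ were studied for fixed accuracy by Athreya \cite{Ath94} and by Ney and Vidyashankar \cite{NV03}, and in the range \eqref{range} by Fleischmann and Wachtel \cite{FW08}. Later work covers infinite variance \cite{He16}, self-normalization \cite{Chu18}, Cram\'er-type expansions \cite{DFG23}, and controlled processes \cite{GMPV26}. The reasons given in \cite{FW08} for such a study are statistical: the quality of tests, in particular of close hypotheses, and the efficiency of estimators in the sense of Bahadur. To decide on efficiency, one has to know what the \emph{best} estimator can do. The papers just mentioned deal with particular estimators, and we know of no bound in the range \eqref{range} which is valid for all of them.

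Our \emph{purpose} is to find these bounds and estimators which attain them. The answer differs from the one for bounded $K_n$. Maximum likelihood can be worse than $\rho_n$ by an unbounded factor, and the heavy tail regimes found in \cite{FW08} are features of $\rho_n$ which can be removed, completely or in part.

\subsection{The setting}

Let $f$ be the generating function of $p$, let $q$ be the extinction probability, and put $\gamma:=f'(q)$ and $\varphi(x):=\EE\ee^{-xW}$.

\begin{definition}[\textbf{The two cases}]
If $p_0+p_1>0$, we speak of the \emph{Schr\"oder case} and define $\alpha\in(0,\infty)$ by $\gamma=m^{-\alpha}$. Otherwise we speak of the \emph{B\"ottcher case} and define $\beta\in(0,1)$ by $\mu:=\min\{k:p_k>0\}=m^\beta$.\hfill$\Diamond$
\end{definition}

In the first case $b_n\asymp K_n^{-\alpha}$, in the second $-\log b_n\asymp K_n^\beta$; see Lemmas~\ref{L.bn} and~\ref{L.iter}. For comparison, here is what \cite{FW08} gives for $\rho_n$. In the Schr\"oder case $e_n(\rho,p)\asymp K_n^{-\alpha}$ if $\EE\xi^{1+\alpha}<\infty$. In the B\"ottcher case $-\log e_n(\rho,p)\asymp K_n^\beta$ if $\xi$ has an exponential moment. If $\PP(\xi\ge x)\sim c\,x^{-\theta}$ with $\theta>2$, and $\theta<1+\alpha$ in the Schr\"oder case, then a single large family produces the much bigger error
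\begin{equation}\label{onejump}
e_n(\rho,p)\,\asymp\,\eps_n^{-\theta}\,m^{-(\theta-1)n},
\end{equation}
unless $\eps_n$ decays too fast.

A \emph{size estimator} is any function of $Z_0,\dots,Z_{n+1}$. A \emph{tree estimator} is any function of the family tree up to generation $n+1$. Both may depend on $n$ and $\eps_n$. Since a constant is a perfect estimator at a single $p$, we compare estimators on the shrinking neighborhoods
\[
\cP_n(a):=\bigl\{\text{laws }p':\ |p'_k-p_k|\le a\,\eps_n\,p_k\ \text{ for all }k\bigr\},\qquad a>0.
\]
Their members have the same support as $p$ and asymptotically the same tail. Of course, $e_n(T,p')$ and $b_n(p')$ are formed with the parameters of $p'$.

For $0\le\ell\le n$ put
\[
H_n^{(\ell)}:=\frac{Z_{n-\ell+1}+\dots+Z_{n+1}}{Z_{n-\ell}+\dots+Z_n}\,,
\]
so that $H_n^{(0)}=\rho_n$ and $H_n^{(n)}=\widehat m_n$.

\begin{definition}[\textbf{The estimator }$T^*$]
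A generation $t\le n$ is called \emph{reliable} if
\[
\eps_n^2Z_t\ \ge\ \kappa_t:=\bigl(n-t+\log(1/\eps_n)\bigr)^3.
\]
With $\ell_n:=n\wedge\lceil\log(1/\eps_n)\rceil$, let $T_n^*$ be the smallest of the numbers $H_n^{(\ell_n)}$ and $\rho_t=Z_{t+1}/Z_t$, $t$ reliable.\hfill$\Diamond$
\end{definition}

This size estimator uses no information about the offspring law.

\subsection{Optimal estimation in the Schr\"oder case}

Our first result says that for $T^*$ the approximation \eqref{bn} has a vanishing \emph{relative} error in the whole range \eqref{range}, even under heavy tails, and locally uniformly in the offspring law.

\begin{theorem}[\textbf{Schr\"oder, the error of }$T^*$]\label{T.upper}
Let $p$ belong to the Schr\"oder case. Suppose that $p^{(n)}\to p$ termwise and that $\sup_n\sum_kk^rp_k^{(n)}<\infty$ for some $r>2$. Assume \eqref{range} for the means $m^{(n)}$ of $p^{(n)}$. Then under $p^{(n)}$, for either sign,
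\[
\PP\bigl(\pm(T_n^*-m^{(n)})\ge\eps_n,\ Z_n>0\bigr)\ \sim\ \tfrac12\,b_n(p^{(n)}).
\]
\end{theorem}

No estimator does better, even if it sees the whole tree.

\begin{theorem}[\textbf{Schr\"oder, the lower bound}]\label{T.lower}
Suppose the Schr\"oder case, and that $p_0=0$ or $n\eps_n^2\to0$. Then, with the infimum over all tree estimators,
\[
\lim_{a\uparrow\infty}\ \liminf_{n\uparrow\infty}\ \inf_T\ \sup_{p'\in\cP_n(a)}\frac{e_n(T,p')}{b_n(p')}\ \ge\ 1.
\]
\end{theorem}

\begin{corollary}[\textbf{Minimax estimation and close hypotheses}]\label{C}
In addition to the assumptions of Theorem~\ref{T.lower}, let $\EE\xi^r<\infty$ for some $r>2$.
\begin{enumerate}
\item[(a)] The bound in Theorem~\ref{T.lower} is an equality, and $T^*$ attains it.
\item[(b)] Consider tests of $m'\le m-\eps_n$ against $m'\ge m+\eps_n$, where $m'$ is the mean of $p'\in\cP_n(a)$. Divide the probability of a wrong decision and $Z_n>0$ by $b_n(p')$. The minimax value of this ratio tends to $1/2$ as first $n\uparrow\infty$ and then $a\uparrow\infty$. It is attained by comparing $T_n^*$ with $m$.
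\end{enumerate}
\end{corollary}

We can now say how efficient the classical estimators are.

\begin{theorem}[\textbf{Schr\"oder, the classical estimators}]\label{T.classical}
In the Schr\"oder case the following holds.
\begin{enumerate}
\item[(a)] $\liminf_{n\uparrow\infty}e_n(\rho,p)/b_n(p)>1$.
\item[(b)] If $\xi$ has finite moments of all orders, then
\begin{equation}\label{mle}
e_n(\widehat m,p)\big/b_n(p)\ \asymp\ (1+n\eps_n)^\alpha,
\end{equation}
and this ratio tends to $1$ if and only if $n\eps_n\to0$. The lower estimate in \eqref{mle} and the ``only if'' need no moments beyond the second.
\end{enumerate}
\end{theorem}

For instance, let $W$ have density $w(u)\sim V_0u^{\alpha-1}$ as $u\downarrow0$, and let $\EE\xi^{1+\alpha}<\infty$. Then \cite{FW08} and \eqref{bn} show that the ratio in (a) converges to $\om^{\,\alpha}$. In the regime \eqref{onejump} it tends to infinity.

The mechanism is as follows. The most likely way to get a wrong estimate is that the population idles along a single surviving line for all but about $\log_m\eps_n^{-2}$ generations and only then starts to grow. The idle individuals have one child on average. They bias $\widehat m_n$ by an amount of order $n\eps_n^2$, which matters as soon as $n\eps_n$ is not small. The window in $H_n^{(\ell_n)}$ removes this bias. Taking a minimum over the reliable generations is harmless, since downward deviations of a sum of non-negative variables are sub-Gaussian. To push the minimum upwards, however, \emph{each} reliable generation has to contain an error of its own.

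If $p_0>0$, the idle phase is random and carries information of order $n$. This explains the restriction in Theorem~\ref{T.lower}, which cannot be dropped.

\begin{proposition}[\textbf{The threshold }$n^{-1/2}$]\label{P.binary}
Let $p$ have support $\{0,2\}$, and let $n\eps_n^2\to\infty$. Then $\inf_T\sup_{p'\in\cP_n(a)}e_n(T,p')/b_n(p')\to0$ for every $a>0$, even for size estimators.
\end{proposition}

\subsection{Optimal estimation in the B\"ottcher case}

Here we work on the logarithmic scale. Write $\xi_u$ for the number of children of an individual $u$. Let $\widetilde m_n$ be the average of $\xi_u\wedge\eps_n^{-1}$ over all $u$ in the generations $0,\dots,n$. This is a tree estimator.

\begin{theorem}[\textbf{B\"ottcher, tree observed or light tails}]\label{T.Blight}
Suppose the B\"ottcher case.
\begin{enumerate}
\item[(a)] With the infimum over all tree estimators,
\[
\lim_{a\uparrow\infty}\ \liminf_{n\uparrow\infty}\ \inf_T\ \sup_{p'\in\cP_n(a)}\frac{\log e_n(T,p')}{|\log b_n(p)|}\ \ge\ -1.
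\]
\item[(b)] For every $a>0$,
\[
\limsup_{n\uparrow\infty}\ \sup_{p'\in\cP_n(a)}\frac{\log e_n(\widetilde m,p')}{|\log b_n(p)|}\ \le\ -1.
\]
If $\EE\ee^{\lambda\xi}<\infty$ for some $\lambda>0$, the same is true for $\widehat m$.
\end{enumerate}
\end{theorem}

So far the generation sizes were as good as the tree. This changes under power tails. Put
\[
\Lambda_n\,:=\,\log_mK_n\cdot\Bigl((\theta-2)\log\frac1{\eps_n}+\frac{\theta-1}{2}\,\log K_n\Bigr).
\]

\begin{theorem}[\textbf{B\"ottcher, sizes observed and power tails}]\label{T.Bheavy}
Suppose the B\"ottcher case, that $p_k\asymp k^{-\theta-1}$ as $k\uparrow\infty$ for some $\theta>2$, and that $\log K_n/\log n\to\infty$. Then for all sufficiently large $a$, with the infimum over all size estimators,
\[
\inf_T\sup_{p'\in\cP_n(a)}\log e_n(T,p')\ \sim\ \sup_{p'\in\cP_n(a)}\log e_n(T^*,p')\ \sim\ -\Lambda_n.
\]
\end{theorem}

For example, if $\eps_n=m^{-\lambda n+o(n)}$ with $0\le\lambda<1/2$, then
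\[
\Lambda_n\ \sim\ (1-2\lambda)\Bigl(\frac{\theta-1}{2}-\lambda\Bigr)\,n^2\log m .
\]
Thus $-\log e_n$ is of order $n$ for $\rho_n$, of order $n^2$ for the best size estimator, and grows exponentially in $n$ for the best tree estimator.

\begin{remark}[\textbf{Related ideas}]
The decomposition in Subsection~\ref{SS.idle} goes back to Harris and Sevastyanov; see \cite[Section~I.12]{AN72}. M\"orters and Ortgiese \cite{MO08} use such a waiting strategy to explain small values of $W$. The averaging argument for Theorem~\ref{T.lower} follows the local minimax theory for mixed normal experiments \cite{Jeg83}. Sharp bounds for normalized moderate deviation risks of i.i.d.\ samples are due to Ermakov \cite{Erm12}. That truncation, or aggregation of block means, can beat the sample mean under heavy tails is known from Catoni \cite{Cat12} and Devroye et al.\ \cite{DLLO16}. Theorem~\ref{T.Blight}(a) adapts the argument of Chernoff \cite{Che52}. Hellinger integrals of Poisson Galton-Watson processes are computed by iteration in \cite{KS20}.\hfill$\Diamond$
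\end{remark}

\begin{remark}[\textbf{What is left open}]
We do not determine the minimax error if $p_0>0$ and $n\eps_n^2\not\to0$, or if $\eps_n$ is constant. For size estimators in the B\"ottcher case we treat only the two classes of tails in Theorems~\ref{T.Blight} and~\ref{T.Bheavy}.\hfill$\Diamond$
\end{remark}

\section{Auxiliary results}

Call a sequence $p^{(n)}$ of laws \emph{regular} if it converges to $p$ termwise and together with its second moments. Then the generating functions converge in $C^2[0,1]$, hence $m,\sigma,q,\gamma$ converge as well. Every sequence $p^{(n)}\in\cP_n(a)$ is regular. Its means are $m+O(\eps_n)$, so $\log K_n$ changes by $O(n\eps_n)$. Distinguishing $n\eps_n\le1$ from $n\eps_n>1$, we see that this is $o(\log K_n)$. In particular, \eqref{range} is preserved.

In Subsections~\ref{SS.walk} and~\ref{SS.idle} we work along a regular sequence satisfying \eqref{range}. All parameters refer to $p^{(n)}$, and $n$ is large. The letters $c,C$ stand for positive constants not depending on $n$. We write $\eps:=\eps_n$ and $K_j:=\eps^2m^j$, $j\in\mathbb Z$.

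\subsection{Random walks and small values}\label{SS.walk}

List the individuals generation by generation, beginning with any fixed generation. Their offspring numbers form an initial part of an i.i.d.\ sequence $\xi_1,\xi_2,\dots$, which is independent of the earlier generations. Put $S_i:=\xi_1+\dots+\xi_i-mi$.

\begin{lemma}[\textbf{Crossing a line}]\label{L.walk}
For $y>0$,
\begin{equation}\label{down}
\PP(S_i\le-\eps i/2\text{ for some }i\ge y)\ \le\ \ee^{-c\eps^2y}.
\end{equation}
If $\EE\xi^r$ is bounded for some $r>2$, then for $\eps^2y\ge1$,
\begin{equation}\label{up}
\PP(S_i\ge\eps i/2\text{ for some }i\ge y)\ \le\ C\eps^{r-2}(\eps^2y)^{1-r}+C\ee^{-c\eps^2y}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\xi\ge0$, the sequence $\exp[-\lambda S_i-i\lambda^2\EE\xi^2/2]$ is a supermartingale for $\lambda\ge0$. The maximal inequality with $\lambda=\eps/(2\EE\xi^2)$ gives \eqref{down}.

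The Fuk-Nagaev inequality \cite[Corollary~1.8]{Nag79} states that
\[
\PP(S_k\ge z)\ \le\ C_r\,k\,\EE|\xi-m|^rz^{-r}+\exp[-c_rz^2/(k\sigma^2)],\qquad z>0.
\]
Together with $\PP(\max_{i\le k}S_i\ge z)\le2\,\PP(S_k\ge z-\sigma\sqrt{2k})$, it bounds the probability of a crossing with $k\le i\le2k$ by the right hand side of \eqref{up} with $y=k$. Sum over $k=2^l\lceil y\rceil$, $l\ge0$.
\end{proof}

From here to the end of Subsection~\ref{SS.idle} we assume the Schr\"oder case. An individual is \emph{immortal} if it has infinitely many descendants. Let $A$ be the event that at least two children of the root are immortal. Let $A_t\supseteq A$ be the event that at least two of them have descendants in generation $t$. By convexity, $q-f(s)\le\gamma(q-s)$ for $s\le q$. Hence
\begin{equation}\label{ext}
\PP(Z_t>0,\ W=0)\le\gamma^t,\qquad \PP(A_t\setminus A)\le m\gamma^{t-1}.
\end{equation}

\begin{lemma}[\textbf{Small values}]\label{L.small}
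For $x>0$, $0<\lambda\le1$, and $t,y\ge1$,
\begin{gather}
\EE\{\ee^{-\lambda Z_t};\,Z_t>0\}\le C(\lambda m^t)^{-\alpha},\qquad \PP(0<Z_t\le y)\le C(y/m^t)^\alpha,\label{small1}\\
\EE\{\ee^{-xW};\,A\}\le Cx^{-2\alpha},\qquad \PP(Z_t\le y,\ A)\le C(y/m^t)^{2\alpha}.\label{small2}
\end{gather}
\end{lemma}

\begin{proof}
The bound $\EE(W-m^{-t}Z_t)^2\le Cm^{-t}$ shows that the law of $W$ converges along a regular sequence. So $L(x):=\varphi(x)-q$ satisfies $L(1)\le1-q-c$. Also $L(mx)=f(q+L(x))-q$. By convexity, $L(m^i)\le\vartheta^i$ for some $\vartheta<1$ independent of $n$. Then
\[
L(m^{i+1})\ \le\ \gamma L(m^i)+CL(m^i)^2\ \le\ \gamma L(m^i)(1+C\vartheta^i).
\]
Consequently $L(x)\le Cx^{-\alpha}$ for all $x>0$. Jensen's inequality gives
\begin{equation}\label{jensen}
\EE\ee^{-\lambda Z_t}\ \le\ \varphi(\lambda m^t).
\end{equation}
With \eqref{ext} we get the first bound in \eqref{small1}, and $\lambda=1/y$ gives the second. For \eqref{small2}, sum over the pairs of children of the root and apply these bounds to both members of a pair.
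\end{proof}

\subsection{The idle phase and the growth phase}\label{SS.idle}

On the event of survival, let $\tau$ be the first generation containing an individual with at least two immortal children. This individual $v$ is unique. The individuals outside the subtree rooted at $v$ are called \emph{idle}. We write
\[
\PP^j:=\PP(\,\cdot\,|\,\tau=n-j),\qquad j\le n.
\]

A \emph{step} is a finite tree with a marked leaf in its first generation. Its \emph{size} is the number of its unmarked vertices. The products $\prod p_{\xi_u}$ over the unmarked vertices add up to $\sum_kkp_kq^{k-1}=\gamma$. Dividing them by $\gamma$, we get the law of a \emph{random step}.

\begin{lemma}[\textbf{Decomposition}]\label{L.dec}
We have $\PP(\tau=t)=\gamma^t\,\PP(A)$ and $\PP(A)=(1-q)(1-\gamma)$. Given $\tau=t$, the tree consists of $t$ independent random steps, each rooted at the marked leaf of the previous one, followed by an independent tree with root $v$ and law $\PP(\,\cdot\,|A)$. Moreover:
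\begin{enumerate}
\item[(a)] The size $N$ of a random step satisfies $\EE z^N\le C$ for some fixed $z>1$.
\item[(b)] Under $\PP^j$, the expected number of idle individuals in any one generation is at most $C$. For generation $n+1$ it tends to $0$ as $j\uparrow\infty$.
\item[(c)] Under $\PP^j$ with $j\ge0$, the number of idle individuals in the generations from $n-\ell$ on has $L^s$-norm at most $C_s(\ell+1)$, for every $s\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The root has exactly one immortal child with probability $\gamma(1-q)$. On this event the tree is a random step followed by an independent tree conditioned on survival. Iteration gives the decomposition.

Fix $x\in(0,1)$ above the limit of $q$, and $z>1$ such that $zf(x)\le x$ for all large $n$. By induction on the height, the sum of $z^{\text{size}}\prod p_{\xi_u}$ over all finite trees is at most $x$. Hence $\EE z^N\le zf'(x)/\gamma$, which is (a). A step of size $N$ rooted in generation $i$ has at most $N\mathbf 1\{N>t-i\}$ unmarked vertices in the generations from $t$ on. Summing over $i<\tau$ and using (a), we obtain (b) and (c).
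\end{proof}

Since $\PP(\tau=n-j)=\PP(A)K_n^{-\alpha}K_j^\alpha$, we have for $y>0$ and $s\ge3\alpha/2$,
\begin{equation}\label{sums}
\PP(K_{n-\tau}\le y)\le Cy^\alpha K_n^{-\alpha},\qquad
\sum_{j:\,K_j\ge y}\PP(\tau=n-j)\,K_j^{-s}\le Cy^{\alpha-s}K_n^{-\alpha}.
\end{equation}
Events involving $\tau$ are understood to be part of $\{W>0\}$. Define
\[
\Psi(x):=\EE\bigl\{2\,\oP\bigl(\sigma^{-1}\sqrt{\om xW}\,\bigr);\,A\bigr\},\qquad \cJ_R:=\{j:\ 1/R\le K_j\le R\}.
\]

\begin{lemma}[\textbf{The benchmark}]\label{L.bn}
We have
\[
b_n\ =\ \sum_{j\le n}\gamma^{n-j}\,\Psi(K_j)\ \asymp\ K_n^{-\alpha}.
\]
The terms with $j\notin\cJ_R$ add up to at most $CR^{-\alpha}b_n$.
\end{lemma}

\begin{proof}
On $\{\tau=t\}$, the variable $m^tW$ is the martingale limit of the subtree of $v$. This gives the formula. Next, $\Psi\ge c$ on $[1,m]$, because $\EE W=1$ and $\PP(A)\ge c$. Finally, $\Psi(x)\le1\wedge Cx^{-2\alpha}$ by \eqref{small2}. Now apply \eqref{sums}.
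\end{proof}

Below, $U$ is a standard normal variable, independent of everything else. Limit variables refer to the limiting law $p$.

\begin{lemma}[\textbf{The growth phase}]\label{L.clt}
Let $j=j_n$ satisfy $K_j\to x\in(0,\infty)$, and let $\ell=\ell_n\to\infty$. Let $\chi=\chi_n$ be such that $\chi(\xi)$ is centered, has uniformly integrable square, and has variance tending to $s^2$. Denote by $Y'$ the number of individuals in the generations $(j-\ell)^+,\dots,j$, and by $S'$ the sum of $\chi(\xi_u)$ over them. Then under $\PP(\,\cdot\,|A)$,
\[
(\eps^2Y',\,\eps S')\ \Rightarrow\ (J,\,s\sqrt J\,U),\qquad J:=\om xW.
\]
Moreover, $\Psi(K_j)$ converges to the value $\Psi(x)$ for the limiting law.
\end{lemma}

\begin{proof}
List the individuals starting from the root. By Donsker's theorem, the process $\eps\sum_{i\le u/\eps^2}\chi(\xi_i)$, $u\ge0$, converges to $s$ times a Brownian motion. For fixed $t$ it is asymptotically independent of the first $t$ generations, since these involve a tight number of the $\xi_i$.

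By \eqref{ext} and the bound $\EE(W-m^{-t}Z_t)^2\le Cm^{-t}$, both $(\eps^2\sum_{i\le j}Z_i,\mathbf 1_A)$ and $(\om xW,\mathbf 1_A)$ differ from $(\om x\,m^{-t}Z_t,\mathbf 1_{A_t})$ by an amount which vanishes in probability as first $n\uparrow\infty$ and then $t\uparrow\infty$. So these pairs converge in law, jointly with and independently of the Brownian motion. Finally, $\eps^2\EE\sum_{i<j-\ell}Z_i\le Cm^{-\ell}\to0$. Evaluate the rescaled walk at the two ends of the window.
\end{proof}

Under $\PP^j$, $j\ge0$, we split the individuals of the generations $n-\ell,\dots,n$ into those in the subtree of $v$ and the idle ones. Let $Y',Y''$ be their numbers and $S',S''$ the corresponding sums of $\xi_u-m$. Then
\begin{equation}\label{split}
H_n^{(\ell)}-m\ =\ \frac{S'+S''}{Y'+Y''}\,.
\end{equation}
The pairs $(Y',S')$ and $(Y'',S'')$ are independent. The children of idle individuals are idle, except for $v$. So Lemma~\ref{L.dec}(c) yields
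\begin{equation}\label{idle}
\EE^j\bigl(Y''+|S''|\bigr)^s\ \le\ C_s(\ell+1)^s,\qquad s\ge1.
\end{equation}

\begin{lemma}[\textbf{The central part}]\label{L.central}
Let $\ell\to\infty$ and $\ell\eps\to0$. For fixed $R$ and either sign, uniformly in $j\in\cJ_R$,
\[
\PP(A)\,\PP^j\bigl(\pm(H_n^{(\ell)}-m)\ge\eps\bigr)\ =\ \tfrac12\Psi(K_j)+o(1).
\]
\end{lemma}

\begin{proof}
It suffices to consider subsequences along which $K_j\to x$. By \eqref{split}, \eqref{idle}, and Lemma~\ref{L.clt}, $(H_n^{(\ell)}-m)/\eps$ converges in law to $\sigma U/\sqrt J$.
\end{proof}

\begin{lemma}[\textbf{Early growth}]\label{L.early}
Let $1\vee\ell\eps\le x\le K_j$. Then
\[
\PP^j(H_n^{(\ell)}-m\le-\eps)\ \le\ C(x/K_j)^{3\alpha/2}.
\]
If $\EE\xi^r$ is bounded for some $r>2$, then
\[
\PP^j(H_n^{(\ell)}-m\ge\eps)\ \le\ C(x/K_j)^{3\alpha/2}+C\eps^{r-2}(x/K_j)^{(r-1)/4}.
\]
\end{lemma}

\begin{proof}
Put $\lambda:=K_j/x$ and $y:=\eps^{-2}x\lambda^{1/4}$. By \eqref{small2},
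\[
\PP^j(Y'<y)\ \le\ C(y/m^j)^{2\alpha}\ =\ C\lambda^{-3\alpha/2}.
\]
By \eqref{idle} with $s\ge6\alpha$, also $\PP^j(|S''|\ge\eps y/2)\le C\lambda^{-3\alpha/2}$. Outside these two events, $\pm(H_n^{(\ell)}-m)\ge\eps$ implies $\pm S'\ge\eps Y'/2$ with $Y'\ge y$. Apply Lemma~\ref{L.walk} to the subtree of $v$, listed from its generation $(j-\ell)^+$ on. The conditioning on $A$ costs only the factor $1/\PP(A)$.
\end{proof}

\subsection{Perturbed iterations}

Now let $p$ be a fixed law in the B\"ottcher case. The function $-\log\varphi$ is increasing, concave, and zero at the origin. Therefore
\begin{equation}\label{concave}
1\wedge u\ \le\ \frac{\log\varphi(ux)}{\log\varphi(x)}\ \le\ 1\vee u,\qquad u,x>0.
\end{equation}

\begin{lemma}[\textbf{Iterates with small weights}]\label{L.iter}
We have $-\log b_n\sim-\log\varphi(\om K_n/2\sigma^2)\asymp K_n^\beta$. Moreover, let $\omega_k=\omega_{n,k}>0$ satisfy
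\[
|\log\omega_k|\le C\eps(1+k),\qquad \sum_kp_k\omega_kk^2\le C,\qquad -\log\sum_kp_k\omega_k\sim d\,\eps^2
\]
with a constant $d>0$. Then
\[
\log\EE\prod_u\omega_{\xi_u}\ \sim\ \log\varphi(d\,\om K_n),
\]
where $u$ runs through the generations $0,\dots,n$.
\end{lemma}

\begin{proof}
The function $F(x):=-\log f(\ee^{-x})$ is concave, with $F(0)=0$ and $\mu\le F'\le m$. Also $\mu x\le F(x)\le\mu x-\log p_\mu$. Since $-\log\varphi(mx)=F(-\log\varphi(x))$, we get $-\log\varphi(x)\asymp x^\beta$ for $x\ge1$. The first claim follows from this, from \eqref{concave}, and from the bounds $c_\eta\ee^{-(1+\eta)u/2}\le2\,\oP(\sqrt u)\le\ee^{-u/2}$, valid for every $\eta>0$.

Put $G(x):=-\log\sum_kp_k\omega_k\ee^{-kx}$, $x_0:=0$, and $x_{j+1}:=G(x_j)$. By the branching property, the expectation in question equals $\ee^{-x_{n+1}}$. The numbers $y_j:=-\log\varphi\bigl(d\eps^2m^j/(m-1)\bigr)$ satisfy $y_{j+1}=F(y_j)$. We have to show $x_{n+1}\sim y_{n+1}$.

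The probability law proportional to $p_k\omega_k$ has mean $m_\omega=m+O(\eps)$ and a bounded second moment. Hence
\begin{equation}\label{G}
m_\omega x(1-Cx)\ \le\ G(x)-G(0)\ \le\ m_\omega x,\qquad x\ge0.
\end{equation}
Fix a small $\eta>0$, and let $i$ be the first index with $d\eps^2m^i/(m-1)\ge\eta$. Then $i\to\infty$, $i\le n$, and $i=O(\log(1/\eps))$, so that $m_\omega^i\sim m^i$. The upper bound in \eqref{G} gives $\sum_{j<i}x_j\le C\eta$. Iterating both bounds, we find
\[
x_i\ =\ \bigl(1+O(\eta)+o(1)\bigr)\,\frac{d\eps^2m^i}{m-1}\ =\ \bigl(1+O(\eta)+o(1)\bigr)\,y_i.
\]
Next, the assumption on $\log\omega_k$ implies $|G(x)-F(x)|\le C\eps$ for $x\ge\eta/2$. In particular, $x_j\ge(3/2)^{j-i}\eta/2$ for $j\ge i$. By concavity, $|\log(F(x)/F(y))|\le|\log(x/y)|$. Thus
\[
\Bigl|\log\frac{x_{j+1}}{y_{j+1}}\Bigr|\ \le\ \Bigl|\log\frac{x_j}{y_j}\Bigr|+\frac{C\eps}{x_j}\,,\qquad j\ge i.
\]
Summation gives $\limsup_n|\log(x_{n+1}/y_{n+1})|\le C\eta$, and $\eta$ was arbitrary.
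\end{proof}

\section{Proof of the main results}

All lower bounds use the following family of laws. Let $\psi$ be a bounded function with $\EE\psi(\xi)=0$ and $\EE\xi\psi(\xi)=1$, and put $I:=\EE\psi(\xi)^2$. Then $I\ge\sigma^{-2}$. By truncating $\xi-m$, centering, and rescaling, we can make $I$ as close to $\sigma^{-2}$ as we like. For small $|h|$ put
\[
p^h_k:=p_k\bigl(1+h\psi(k)\bigr).
\]
This law has mean $m+h$. It belongs to $\cP_n(M\|\psi\|_\infty)$ if $|h|\le M\eps$. An index $h$ marks quantities formed with $p^h$.

\subsection{Proof of Theorem~\ref{T.upper}}

Fix $R>1$. By \eqref{ext}, \eqref{sums}, and Lemma~\ref{L.bn}, the events $\{Z_n>0,W=0\}$ and $\{K_{n-\tau}<1/R\}$ have total probability at most $(CR^{-\alpha}+o(1))b_n$.

For $j\in\cJ_R$, Lemma~\ref{L.dec}(b) gives $\eps^2\EE^jZ_t\le CR$ for all $t\le n$. So the $\PP^j$-probability that some generation is reliable is at most $CR\sum_{t\le n}\kappa_t^{-1}\to0$. By Lemmas~\ref{L.central} and~\ref{L.bn}, the event $\{n-\tau\in\cJ_R\}$ therefore contributes $(\frac12+O(R^{-\alpha})+o(1))b_n$ to each of the two probabilities. It remains to prove
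\begin{equation}\label{rest}
\PP\bigl(|T_n^*-m|\ge\eps,\ K_{n-\tau}>R\bigr)\ \le\ \bigl(CR^{-\alpha/2}+o(1)\bigr)\,b_n.
\end{equation}

\emph{Downward errors.} By Lemma~\ref{L.early} with $x=1$ and by \eqref{sums}, the event $\{H_n^{(\ell_n)}\le m-\eps\}$ contributes at most $CR^{-\alpha/2}b_n$. By \eqref{down} and \eqref{small1}, the probability that $\rho_t\le m-\eps$ for some reliable $t$ is at most
\[
\sum_{t\le n}\EE\{\ee^{-c\eps^2Z_t};\,\eps^2Z_t\ge\kappa_t\}\ \le\ CK_n^{-\alpha}\sum_{t\le n}m^{\alpha(n-t)}\ee^{-c\kappa_t/2}\ =\ o(b_n).
\]

\emph{Upward errors.} Fix an integer $i$ larger than the limit of $\alpha$, and put $\kappa:=\kappa_{n-i}\sim\log^3(1/\eps)$. We cover the event $\{T_n^*\ge m+\eps,\ K_{n-\tau}>R\}$ by three events.

First, since $T_n^*\le H_n^{(\ell_n)}$, Lemma~\ref{L.early} and \eqref{sums} show that the part with $K_{n-\tau}\le\kappa^3$ has probability at most
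\[
C\bigl(R^{-\alpha/2}+\eps^{r-2}\kappa^{3\alpha}\bigr)b_n\ =\ \bigl(CR^{-\alpha/2}+o(1)\bigr)b_n.
\]

Second, suppose that $K_{n-\tau}>\kappa^3$ and that generation $n-i$ is not reliable. By \eqref{small2} and \eqref{sums}, this has probability at most
\[
C\sum_{j:\,K_j>\kappa^3}\PP(\tau=n-j)\,(\kappa/K_j)^{2\alpha}\ \le\ C\kappa^{-\alpha}b_n\ =\ o(b_n).
\]

Third, suppose that generation $n-i$ is reliable and $T_n^*\ge m+\eps$. As $\kappa_t$ decreases in $t$, induction shows that each $t\in[n-i,n]$ is reliable, with $Z_t\ge Z_{n-i}$ and $\rho_t\ge m+\eps$. Apply Chebyshev's inequality $i+1$ times, and then \eqref{small1} on dyadic intervals. We get the bound
\[
\EE\Bigl\{\Bigl(\frac{\sigma^2}{\eps^2Z_{n-i}}\Bigr)^{i+1};\ \eps^2Z_{n-i}\ge\kappa\Bigr\}\ \le\ C\kappa^{\alpha-i-1}K_n^{-\alpha}\ =\ o(b_n).
\]
This proves \eqref{rest}, and $R\uparrow\infty$ gives the theorem.\hfill$\square$

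\subsection{Proof of Theorem~\ref{T.lower} and Corollary~\ref{C}}

Fix $R,M>1$, $\psi$, and a sequence of tree estimators. We consider $|h|\le M\eps$.

\emph{Step 1: the steps carry no information.} Let $L:=\prod(1+h\psi(\xi_u))$, the product being taken over the unmarked vertices of a random step. Then $|\log L|\le C|h|N$. By Lemma~\ref{L.dec}(a),
\begin{equation}\label{gammah}
\gamma_h/\gamma\ =\ \EE L\ =\ 1+O(h),\qquad \EE\bigl(\sqrt{L/\EE L}-1\bigr)^2\ \le\ Ch^2.
\end{equation}
Here $L/\EE L$ is the likelihood ratio of one step. Squared Hellinger distances are subadditive over products. So the laws of at most $n$ steps under $p^h$ and under $p$ have total variation distance $O(\eps\sqrt n)$. If $p_0=0$, a step is deterministic, and the distance is $0$. In both cases of the theorem it tends to $0$.

\emph{Step 2: reduction to a given $\tau$.} Let $K_j$, $\cJ_R$, and $\Psi$ refer to $p$. For $j\in\cJ_R$ we have $j=O(\log(1/\eps))$. So $\gamma_h^{-j}\sim\gamma^{-j}$ and $(m+h)^j\sim m^j$, uniformly in $h$. Put
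\[
r_j(h):=\PP_h(A)\,\PP_h^j\bigl(|T_n-m-h|\ge\eps\bigr).
\]
By Lemmas~\ref{L.dec}, \ref{L.bn}, and~\ref{L.clt}, the factor $\gamma_h^n$ cancels in the risk ratio, and uniformly in $h$,
\begin{equation}\label{ratio}
\frac{e_n(T,p^h)}{b_n(p^h)}\ \ge\ \bigl(1-CR^{-\alpha}-o(1)\bigr)\,\frac{\sum_{j\in\cJ_R}\gamma^{-j}\,r_j(h)}{\sum_{j\in\cJ_R}\gamma^{-j}\,\Psi(K_j)}\,.
\end{equation}
We claim that, along any subsequence with $K_j\to x\in[1/R,R]$,
\begin{equation}\label{avg}
\liminf\frac1{2M}\int_{-M}^Mr_j(u\eps)\,\dd u\ \ge\ (1-M^{-1/2})\bigl(\Psi(\sigma^2Ix)-\Psi(M\sigma^2Ix)\bigr).
\end{equation}
As $M\uparrow\infty$ and $I\downarrow\sigma^{-2}$, the right hand side tends to $\Psi(x)>0$, uniformly on $[1/R,R]$. So the theorem follows by averaging \eqref{ratio} over $h$ and finally letting $R\uparrow\infty$.

\emph{Step 3: proof of \eqref{avg}.} By Step~1 we may give the steps their law under $p$ and condition on them. Then $T_n$ is a function of $\xi_1,\dots,\xi_Y$, the offspring numbers in the generations $0,\dots,j$ of the subtree of $v$. Let $L_h:=\prod_{i\le Y}(1+h\psi(\xi_i))$. The event $A_{j+1}\supseteq A$ depends on the same variables. By \eqref{ext}, uniformly in events $E$ determined by them,
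\[
\PP_h(E\cap A)\ \ge\ \PP_h(E\cap A_{j+1})-o(1)\ \ge\ \EE\{L_h;\,E\cap A\}-o(1).
\]
Whatever the value of $T_n$, it is wrong for all $u$ outside an open interval of length $2$. Up to $o(1)$, the average in \eqref{avg} is therefore at least
\begin{equation}\label{bayes}
\frac1{2M}\,\EE\Bigl\{\inf_{y\in\mathbb R}\int_{[-M,M]\setminus(y-1,y+1)}L_{u\eps}\,\dd u;\ A\Bigr\}.
\end{equation}
By Taylor's formula and the law of large numbers, on $A$ and uniformly in $|u|\le M$,
\[
\log L_{u\eps}\ =\ u\,\eps\sum_{i\le Y}\psi(\xi_i)-\tfrac12u^2I\eps^2Y+o(1)\quad\text{in probability.}
\]
By Lemma~\ref{L.clt}, this converges in law to $u\sqrt J\,U-u^2J/2$, where now $J:=I\om xW$. Given $J$, the variable $X:=U/\sqrt J$ has the centered normal density $g$ with variance $1/J$, and
\[
\exp[u\sqrt J\,U-u^2J/2]\ g(X)\ =\ g(X-u).
\]
So by Fatou's lemma the lower limit of \eqref{bayes} is at least
\[
\frac1{2M}\,\EE\Bigl\{\int_{\mathbb R}\dd X\ \inf_y\int_{[-M,M]\setminus(y-1,y+1)}g(X-u)\,\dd u;\ A\Bigr\}.
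\]
For $|X|\le M-\sqrt M$, the infimum is at least $2\,\oP(\sqrt J)-2\,\oP(\sqrt{MJ})$. This gives \eqref{avg} and proves the theorem.

Part (a) of the corollary follows from Theorem~\ref{T.upper}, applied to arbitrary sequences $p^{(n)}\in\cP_n(a)$. So does the upper bound in (b), since a wrong decision requires a one-sided error of $T_n^*$ of at least $\eps$. For the lower bound in (b), repeat the proof with wrong decisions in place of errors, and average over $h=\pm\eps$ only. Then \eqref{bayes} becomes $\frac12\EE\{L_\eps\wedge L_{-\eps};A\}$. Its lower limit is at least $\EE\{\oP(\sqrt J);A\}=\frac12\Psi(\sigma^2Ix)$.\hfill$\square$

\subsection{Proof of Theorem~\ref{T.classical}}

We first record a consequence of Lemma~\ref{L.bn}. Suppose that an estimator $T$ satisfies
\begin{equation}\label{excess}
\liminf\,\PP(A)\,\PP^j(|T_n-m|\ge\eps)\ >\ \Psi(x)
\end{equation}
along every subsequence with $K_j\to x\in(0,\infty)$. By compactness, the index $j$ with $K_j\in[1,m)$ then produces an excess of at least $c\,b_n$, with $c$ independent of $R$. Hence $\liminf e_n(T,p)/b_n>1$.

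Under $\PP^j$ the variable $\eps^2Z_n$ converges in law to $xW$, with $W$ conditioned on $A$. So for $T=\rho$ the central limit theorem shows that the limit in \eqref{excess} is $\Psi(x/\om)>\Psi(x)$. This proves (a).

For (b) we take $\ell=n$ in \eqref{split}. Put $x_n:=1+n\eps$. By Lemma~\ref{L.early} with $r\ge6\alpha+1$, and by \eqref{ext} and \eqref{sums}, we have $e_n(\widehat m,p)\le Cx_n^\alpha b_n$. Now let $n\eps\to0$. The same estimates bound the contribution of $n-\tau\notin\cJ_R$ by $CR^{-\alpha/2}b_n$, and Lemma~\ref{L.central} yields $e_n(\widehat m,p)\sim b_n$. Without the moment assumption, that lemma still gives $\liminf e_n(\widehat m,p)/b_n\ge1$.

Passing to subsequences, it remains to bound the error from below when $n\eps\to\lambda\in(0,\infty]$. We use only indices $j\to\infty$ with $j=O(\log n)$. By Lemma~\ref{L.dec}(b), generation $n+1$ contains no idle individual, with $\PP^j$-probability tending to $1$. In that case the idle individuals have exactly $Y''$ children in total, namely $v$ and all idle individuals except the root. Hence
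\begin{equation}\label{bias}
S''=-(m-1)\,Y'',\qquad Y''\ge n-j.
\end{equation}

Let $\lambda<\infty$ and $K_j\to x$. By \eqref{idle} and \eqref{bias}, $\eps^2Y''\to0$ in probability, and along a further subsequence $-\eps S''$ converges in law to some $D\ge(m-1)\lambda>0$. By Lemma~\ref{L.clt}, $(\widehat m_n-m)/\eps$ converges in law to $(\sigma\sqrt J\,U-D)/J$, with $D$ independent of $(J,U)$. A non-zero shift strictly increases the two-sided tails of a centered normal law. So \eqref{excess} holds for $\widehat m$.

Let $\lambda=\infty$. For a small $\eta>0$, choose $j$ with $\eta n/\eps\le m^j<m\eta n/\eps$. We have $\EE^jY'\le Cm^j$, and by Wald's identity also $\EE^j(S')^2\le Cm^j=o(n^2)$. So with $\PP^j$-probability at least $1/2$, \eqref{bias} holds and $S'+\eps Y'\le C\eta n$. For small $\eta$ this implies
\[
S'+S''+\eps(Y'+Y'')\ \le\ C\eta n-(m-1-\eps)(n-j)\ <\ 0,
\]
that is, $\widehat m_n<m-\eps$. Consequently $e_n(\widehat m,p)\ge\frac12\PP(\tau=n-j)\ge c\,(n\eps)^\alpha b_n$.\hfill$\square$

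\subsection{Proof of Proposition~\ref{P.binary}}

Take any sequence in $\cP_n(a)$. Its members have support $\{0,2\}$, so that $\gamma=2-m$. A random step has mean size $1+1/(1-\gamma)=m/(m-1)$. Put $k:=\lfloor n/2\rfloor$ and $\nu_n:=(Z_0+\dots+Z_{k-1})/k$.

Given $\tau\ge k$, the number $k\nu_n$ is the total size of the first $k$ steps, up to an error with bounded mean. So $\nu_n/(\nu_n-1)-m$ is of order $n^{-1/2}=o(\eps)$ in probability, uniformly in $\tau\ge k$.

For $R'>1$ let $T_n:=\nu_n/(\nu_n-1)$ if $\eps^2Z_n\le R'$, and $T_n:=T_n^*$ otherwise. Up to the event $\{Z_n>0,W=0\}$ of probability $o(b_n)$, an error requires one of four events.
\begin{itemize}
\item[(i)] $K_{n-\tau}\le R'^3$, and $\nu_n/(\nu_n-1)$ is wrong. Here $\tau\ge k$, so by \eqref{sums} the probability is $o(b_n)$.
\item[(ii)] $K_{n-\tau}>R'^3$ and $\eps^2Z_n\le R'$. By \eqref{small2} and \eqref{sums}, the probability is at most $CR'^{-\alpha}b_n$.
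\item[(iii)] $K_{n-\tau}\le R$ and $\eps^2Z_n>R'$. By Markov's inequality and \eqref{sums}, the probability is at most $CR^{\alpha+1}b_n/R'$.
\item[(iv)] $K_{n-\tau}>R$, and $T_n^*$ is wrong. This is bounded in \eqref{rest}.
\end{itemize}
Let $n\uparrow\infty$, then $R'\uparrow\infty$, then $R\uparrow\infty$.\hfill$\square$

\subsection{Proof of Theorem~\ref{T.Blight}}

(a) Let $\PP_+$ and $\PP_-$ be the laws of the observation under $p^{\eps}$ and $p^{-\eps}$. An estimate $T_n\ge m$ is wrong under $\PP_-$, and an estimate $T_n<m$ is wrong under $\PP_+$. Summing over all possible observations, we get
\begin{equation}\label{two}
e_n(T,p^\eps)+e_n(T,p^{-\eps})\ \ge\ \sum\PP_+\wedge\PP_-.
\end{equation}
For $|u|<1/2$, the sum $Q(u):=\sum\PP_+^{1/2+u}\,\PP_-^{1/2-u}$ is an expectation as in Lemma~\ref{L.iter}, with
\begin{align*}
\omega_k\ &=\ \bigl(1+\eps\psi(k)\bigr)^{1/2+u}\bigl(1-\eps\psi(k)\bigr)^{1/2-u}\\
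&=\ 1+2u\eps\psi(k)-\tfrac12(1-4u^2)\,\eps^2\psi(k)^2+O(\eps^3).
\end{align*}
Thus $d=(1-4u^2)I/2$. Put $v_n:=-\log\varphi(I\om K_n/2)$. By that lemma and \eqref{concave},
\[
\log Q(0)\sim-v_n,\qquad \log Q(\pm u)\le-\bigl(1-4u^2+o(1)\bigr)v_n.
\]
Consider $D:=\log(\PP_+/\PP_-)$ under the law $\PP^\circ:=\sqrt{\PP_+\PP_-}/Q(0)$. For $0<u<1/2$,
\[
\PP^\circ(|D|>8uv_n)\ \le\ \frac{Q(u)+Q(-u)}{Q(0)}\ \ee^{-8u^2v_n}\ \to\ 0.
\]
So the right hand side of \eqref{two}, which equals $Q(0)\,\EE^\circ\ee^{-|D|/2}$, is at least $\exp[-(1+4u+o(1))v_n]$. By \eqref{concave} and Lemma~\ref{L.iter}, $v_n\le(\sigma^2I+o(1))|\log b_n|$. Let $u\downarrow0$ and $I\downarrow\sigma^{-2}$.

(b) Take any sequence $p'\in\cP_n(a)$, with means $m'$. Put $\lambda:=\eps/\sigma^2$ and $\chi(k):=k\wedge\eps^{-1}$. By the exponential Chebyshev inequality, the probability under $p'$ of $\pm(\widetilde m_n-m')\ge\eps$ is at most $\EE\prod_u\omega_{\xi_u}$ with
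\[
\omega_k:=\frac{p'_k}{p_k}\,\exp\bigl[\pm\lambda(\chi(k)-m')-\lambda\eps\bigr]
\]
on the support of $p$. We have $\EE(\xi-\eps^{-1})^+\le\eps\,\EE\{\xi^2;\xi>1/\eps\}=o(\eps)$. Since $\lambda\chi$ is bounded, dominated convergence gives
\[
\sum_kp_k\omega_k\ =\ 1-\lambda\eps+\tfrac12\lambda^2\sigma^2+o(\eps^2)\ =\ 1-\frac{\eps^2}{2\sigma^2}+o(\eps^2).
\]
So Lemma~\ref{L.iter} applies with $d=1/(2\sigma^2)$, and the claim follows. If $\xi$ has an exponential moment, its assumptions also hold with $\chi(k)=k$, which gives the claim for $\widehat m$.\hfill$\square$

\subsection{Proof of Theorem~\ref{T.Bheavy}}

\emph{Upper bound for $T^*$.} Take any sequence in $\cP_n(a)$, and let the parameters refer to it. As noted at the beginning of Section~2, this changes $\log K_n$, and hence $\Lambda_n$, only by a factor $1+o(1)$. From $\log(1/\eps)\le Cn$ we get $\Lambda_n\le Cn^2$ and $\kappa_t\le\kappa^*:=Cn^3$. Events of probability $\ee^{-cn^3}$ can therefore be neglected.

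Since $\varphi(1)\le1-c$ and $\varphi(mx)\le\varphi(x)^\mu$, we have $\varphi(x)\le\exp[-cx^\beta]$ for $x\ge1$. By \eqref{jensen}, for $y\ge c$ and $K_t\ge y$,
\begin{equation}\label{Bsmall}
\ee^{-1}\,\PP(\eps^2Z_t\le y)\ \le\ \EE\ee^{-\eps^2Z_t/y}\ \le\ \exp\bigl[-c(K_t/y)^\beta\bigr].
\end{equation}
Recall that $K_n$ grows faster than any power of $n$.

We start with downward errors. By \eqref{down} and \eqref{Bsmall},
\[
\PP(H_n^{(\ell_n)}\le m-\eps)\ \le\ \PP(\eps^2Z_n\le n^3)+\ee^{-cn^3}\ \le\ 2\ee^{-cn^3}.
\]
The probability that $t$ is reliable and $\rho_t\le m-\eps$ is at most $\ee^{-c\kappa_t}\wedge\EE\ee^{-c\eps^2Z_t}$. If $K_t\le\sqrt{K_n}$, then $n-t+\log(1/\eps)\ge cn$, so that $\kappa_t\ge cn^3$. Otherwise \eqref{Bsmall} applies. In both cases the probability is at most $\ee^{-cn^3}$.

For upward errors, let $t_*$ be the first $t$ with $K_t\ge n^B$, where $B$ is a large constant. Then $n-t_*\sim\log_mK_n$, and $\PP(\eps^2Z_{t_*}\le\kappa^*)\le\ee^{-cn^3}$ by \eqref{Bsmall}. Suppose that $\eps^2Z_{t_*}>\kappa^*$ and $T_n^*\ge m+\eps$. Then each $t\in[t_*,n]$ is reliable, with $\rho_t\ge m+\eps$ and $\eps^2Z_t\ge\kappa^*m^{t-t_*}$.

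Fix $r\in(2,\theta)$. For $\eps^2y\ge\kappa^*$ the first term in \eqref{up} dominates. By the Markov property, the event just described has probability at most
\[
\prod_{i=0}^{n-t_*}C\,\eps^{r-2}\,m^{-(r-1)i}.
\]
Taking logarithms and letting $r\uparrow\theta$, we obtain $\log e_n(T^*,\cdot)\le-(1+o(1))\Lambda_n$.

\emph{Lower bound.} Fix $\psi$ and $a\ge\|\psi\|_\infty$. We use \eqref{two}, where $\PP_\pm$ are now the laws of $(Z_0,\dots,Z_{n+1})$ under $p^{\pm\eps}$. Let $R$ be a large constant, and let $t_0$ be the first $t$ with $K_t\ge R$.

Under $p$, the following three conditions hold together with probability at least $c$, by the inequalities of Paley-Zygmund, Markov, and Chebyshev:
\[
Z_{t_0}\ge m^{t_0}/2,\qquad \sum_{t\le t_0}Z_t\le Cm^{t_0},\qquad \Bigl|\sum_u\psi(\xi_u)\Bigr|\le Cm^{t_0/2},
\]
where $u$ runs through the generations before $t_0$. On this event the likelihood ratios of $p^{\pm\eps}$ with respect to $p$ are at least some $c_R>0$. So the paths $(Z_0,\dots,Z_{t_0})$ with $R/2\le\eps^2Z_{t_0}\le CR$ have total $\PP_+\wedge\PP_-$-mass at least $c\,c_R$.

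Now let $\eps^2k\ge R/2$, and let $l$ be an integer in $[(m+3\eps)k,\,(m+4\eps)k]$. Consider $k-1$ individuals. Under both laws, with probability at least $1/2$ each of them has fewer than $\eps k$ children, and their total offspring is within $2\eps k$ of $mk$. This follows from Chebyshev's inequality if $R$ is large. One further individual with between $\eps k$ and $6\eps k$ children then brings the total to exactly $l$. There are $k$ disjoint ways to choose that individual. Hence
\[
\PP_\pm(Z_{t+1}=l\,|\,Z_t=k)\ \ge\ c\,k\,(\eps k)^{-\theta-1}.
\]
There are at least $\eps k/2$ such values of $l$. So each further generation multiplies the common mass by at least $c\,\eps^{\theta-2}(\eps^2k)^{1-\theta}$. Along the paths so constructed, $R/2\le\eps^2Z_{t_0+i}\le CR(m+4\eps)^i$. With constants depending on $R$, we get
\[
\sum\PP_+\wedge\PP_-\ \ge\ c\prod_{i=0}^{n-t_0}c\,\eps^{\theta-2}\,(m+4\eps)^{-(\theta-1)i}\ =\ \exp\bigl[-(1+o(1))\Lambda_n\bigr],
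\]
because $n-t_0=\log_mK_n+O(1)$. Together with \eqref{two} and the upper bound, this proves the theorem.\hfill$\square$

\end{document}
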